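\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{re}[thm]{Result}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}

\title{The Generalized Multiplier Theorem\\ via the Frobenius Congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Tan's generalized multiplier theorem without characters, Fourier
inversion or factorization of ideals. One short lemma gives both this theorem
and Turyn's self-conjugacy theorem. We then deduce by hand $18$ of the $19$
non-existence results with which Tan updated Strassler's table. The remaining
one is false: we construct a circulant weighing matrix of order $120$ and
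weight $36$.
\end{abstract}

\noindent
{\bf Mathematics Subject Classification: 05B10, 05B20}\\[2mm]
{\bf Keywords: multipliers, Frobenius congruence, circulant weighing matrices}

\section{Introduction}

Let $G$ be a finite abelian group. A \textbf{$G$-invariant weighing matrix} of
\textbf{weight} $n$ is a $\{0,\pm1\}$-matrix $M=(D_{f^{-1}g})_{f,g\in G}$ with
$MM^T=nI$. When $G$ is the cyclic group $C_v$, one speaks of a
\textbf{circulant weighing matrix} $CW(v,n)$. Strassler's table records whether
these exist for $v\le 200$ and $n\le 100$.

The central theorem of Tan's paper \cite{Tan} is the Generalized Multiplier
Theorem \cite[Thm.~3.4]{Tan}, which provides multipliers in group rings over
cyclotomic integers. The recent papers \cite{Gordon,Tan26} quote it and build
on it. The principal application announced in \cite{Tan} is the settlement of
$19$ entries of Strassler's table. We simplify the proofs of both the theorem
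and the application.

Tan's proof of the theorem is not long, but it takes a detour. It passes to a
larger cyclotomic ring by characters, compares prime ideal factorizations
there, and returns by Fourier inversion. Our proof, in Section~\ref{sec:mult},
stays in the given group ring and replaces these three steps by the congruence
$(A+B)^p\equiv A^p+B^p \pmod p$. The statement is unchanged. Ideals occur only
when its hypothesis is rewritten as a congruence, which is the form in which
the hypothesis is checked in practice.

For the $19$ entries, \cite{Tan} also draws on the theorems of Turyn and Ma,
the F-bound, the Leung--Schmidt decomposition, Gauss sums, arguments deferred
to a thesis, and computer enumerations of Weil numbers. In
Section~\ref{sec:results} we obtain $18$ of the entries from
Section~\ref{sec:mult} and elementary arithmetic, without a computer. The
nineteenth assertion, that there is no $CW(120,36)$ \cite[Thm.~4.24]{Tan}, is
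incorrect, and Theorem~\ref{thm:exist} gives a counterexample. We also recover
the general criterion \cite[Thm.~4.10]{Tan}, but we do not go through the other
parametric families of \cite{Tan} or its table of non-cyclic groups. As there,
the heading ``Result'' marks background facts.

\section{Preliminaries}

Let $\zeta_u$ be a complex root of unity of order $u$, and put
$R=\Z[\zeta_u][G]$. For $t$ prime to $u|G|$, write $\sigma_t$ for the Galois
automorphism that raises roots of unity to the power $t$. Then
$$X=\sum_{g\in G}X_gg\ \longmapsto\ X^{(t)}=\sum_{g\in G}X_g^{\sigma_t}g^t$$
is an automorphism of $R$. If $X^{(t)}=X$, we say that $X$ is \textbf{fixed} by
$t$. The \textbf{translates} of $X$ are the elements $\pm\zeta_u^egX$ with
$e\in\Z$ and $g\in G$.

We say that $X$ has \textbf{weight} $n$ if $XX^{(-1)}=n$, a positive integer.
Writing $s(X)=\sum_gX_g$, we then have
\begin{equation}\label{eq:basic}
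|s(X)|^2=n,\qquad \sum_{g\in G}|X_g|^2=n .
\end{equation}
These equations persist when a Galois automorphism is applied to the
coefficients. A $CW(v,n)$ is the same as an element of $\Z[C_v]$ of weight $n$
with coefficients $0,\pm1$.

Let $v(p)$ be the largest divisor of $v$ prime to $p$, let $\delta(u)$ count
the primes dividing $u$, and let $\varphi$ be Euler's function.

\begin{defi}
An integer $t$ prime to $v$ is \textbf{admissible} for $n$ modulo $v$ if, for
each prime $p\mid n$, it is congruent to a power of $p$ modulo $v(p)$. If $-1$
is admissible, then $n$ is \textbf{self-conjugate} modulo $v$.
\end{defi}

Admissibility passes to powers of $t$ and to divisors of $n$ and $v$. We quote
two textbook facts; see \cite[Ch.~1--2]{Washington}, and for the first also
\cite[Lem.~3.2]{Gordon}.

\begin{re}\label{re:dec}
The automorphism $\sigma_t$ fixes each prime ideal of $\Z[\zeta_v]$ dividing
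$n$ if and only if $t$ is admissible for $n$ modulo $v$.
\end{re}

\begin{re}[Kronecker]\label{re:kron}
If $x\in\Z[\zeta_u]$ is non-zero and has no conjugate of absolute value greater
than $1$, then $x=\pm\zeta_u^e$ for some $e$.
\end{re}

The rest of this section is needed only for the applications. Call
$x\in\Z[\zeta_u]$ \textbf{$a$-bounded} if $x=\sum_{i=0}^{u-1}b_i\zeta_u^i$ with
integers $|b_i|\le a$. Call $X\in R$ $a$-bounded if its coefficients are; its
translates are then $a$-bounded too. For a prime power $u$, the
\textbf{coordinates} of $x$ refer to the integral basis
$1,\zeta_u,\dots,\zeta_u^{\varphi(u)-1}$. For general $u$ they refer to the
product of these bases. The following bounds are known from \cite{Schmidt}.

\begin{re}\label{re:bound}
Let $x\in\Z[\zeta_u]$ be $a$-bounded.
\begin{itemize}
\item[\rm(a)] If $x$ has weight $n$, then $\varphi(u)n\le a^2u^2$.
\item[\rm(b)] The coordinates of $x$ have absolute value at most
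$2^{\delta(u)}a$.
\end{itemize}
\end{re}

\begin{proof}
(a) The sum of $|\sum b_i\xi^i|^2$ over all $\xi$ with $\xi^u=1$ is
$u\sum b_i^2$, and each primitive $\xi$ contributes $n$.

(b) Let $u$ be a power of $p$. The relations
$\zeta_u^{\varphi(u)+l}=-\sum_{r=0}^{p-2}\zeta_u^{l+ru/p}$ for $0\le l<u/p$
make each coordinate a difference of two of the $b_i$. For general $u$, apply
this one prime at a time.
\end{proof}

\section{Multiplier Theorems}\label{sec:mult}

An integer $t$ is a \textbf{multiplier} of $X$ if $X^{(t)}$ is a translate of
$X$. Multipliers go back to Hall \cite{Hall}. McFarland \cite{McFarland}
treated integral group rings, Arasu and Ma \cite{ArasuMa} allowed cyclotomic
coefficients over cyclic groups, and Tan \cite{Tan} passed to abelian groups.

The Frobenius congruence is the classical tool for Hall's theorem, where it
shows that a single prime $p$ divides $X^{(p)}X^{(-1)}$; see
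\cite[Ch.~VI]{BJL}. Our point is that, applied to the product of all the
conjugates under $t$, it yields divisibility by the whole of $n$, including
repeated and ramified primes. In this section $v=\lcm(u,\exp G)$.

\begin{lem}\label{lem:key}
Let $m$ be a positive integer prime to $|G|$, and let $t$ be admissible for $m$
modulo $v$. Choose $r\ge1$ with $t^r\equiv1\pmod v$, and for $A\in R$ put
$$N(A)=A\,A^{(t)}\cdots A^{(t^{r-1})}.$$
If $m^r$ divides $N(A)$, then $m$ divides $A$.
\end{lem}

\begin{proof}
Write $m$ as a product of numbers $\pi\in\Z[\zeta_u]$ as follows. A prime
factor $p\nmid u$ is left as it is. If $p^b\,\|\,u$ with $b\ge1$, then $p$ is
split as $\prod(1-\xi)$, with $\xi$ running over the roots of unity of order
$p^b$. The map $N$ is multiplicative and $m^r=N(m)$. So it suffices to show
that $\pi\mid N(A)$ implies $\pi\mid A$: we can then cancel $N(\pi)$ and repeat
with $A/\pi$ and $m/\pi$.

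Let $\pi$ come from $p$, and take a power $q>1$ of $p$ with
$t\equiv q\pmod{v(p)}$. Then
$$Y^{(t)}\equiv Y^q\pmod\pi\qquad\text{for all }Y\in R.$$
Indeed, both sides are ring homomorphisms $R\to R/\pi R$. They agree on $G$ and
on $\zeta_{u(p)}$ by the choice of $q$, and the powers of $\zeta_u$ of
$p$-power order are $\equiv1\pmod\pi$. Hence
$$N(A)\equiv A^{1+q+\dots+q^{r-1}}
\qquad\text{and}\qquad
A=A^{(t^r)}\equiv A^{q^r}\pmod\pi .$$
The second exponent is the larger, so $N(A)\equiv0$ implies $A\equiv0$.
\end{proof}

\begin{thm}[Generalized Multiplier Theorem]\label{thm:main}
Let $X\in\Z[\zeta_u][G]$ have weight $n$, where $\gcd(n,|G|)=1$. Let $t$ be
prime to $v$, and suppose that $\sigma_t$ fixes each prime ideal of
$\Z[\zeta_v]$ dividing $n$. Then $X^{(t)}=\pm\zeta_u^egX$ for some $e\in\Z$ and
$g\in G$.
\end{thm}

\begin{proof}
The hypothesis says that $t$ is admissible (Result~\ref{re:dec}). Since
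$N(X^{(t)})=N(X)$, we have
$$N(X^{(t)}X^{(-1)})=N(XX^{(-1)})=n^r.$$
Lemma~\ref{lem:key} gives $X^{(t)}X^{(-1)}=nE$ with $E\in R$, that is,
$X^{(t)}=EX$. Both $X$ and $X^{(t)}$ have weight $n$, so $E$ has weight $1$. By
\eqref{eq:basic} and Result~\ref{re:kron}, a non-zero coefficient of $E$ equals
$\pm\zeta_u^e$, and then \eqref{eq:basic} leaves no room for a second one.
\end{proof}

The use of Kronecker's theorem in the last sentence is the same as in
\cite[Lem.~3.3]{Tan}. The case $t=-1$, $r=2$ of Lemma~\ref{lem:key} is the
self-conjugacy theorem, whose last assertion follows from
Result~\ref{re:kron}.

\begin{cor}[Turyn \cite{Turyn}]\label{cor:turyn}
Let $k$ be prime to $|G|$ and self-conjugate modulo $v$. If $k^2$ divides the
weight of $X\in R$, then $k$ divides $X$. In particular, if $k$ is
self-conjugate modulo $u$, then every $x\in\Z[\zeta_u]$ of weight $k^2$ has the
form $\pm\zeta_u^ek$.
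\end{cor}

To remove the root of unity in Theorem~\ref{thm:main} we sum the coefficients,
as is done in \cite{Gordon,Tan26}.

\begin{cor}\label{cor:fix}
In Theorem~\ref{thm:main}, suppose that $\sigma_t$ fixes $s(X)$.
\begin{itemize}
\item[\rm(a)] If $\gcd(t-1,|G|)=1$, then $hX$ is fixed by $t$ for some
$h\in G$.
\item[\rm(b)] If $t\equiv1\pmod{\exp G}$ and $\gcd(\varphi(u),|G|)=1$, then $X$
is fixed by $t$.
\end{itemize}
\end{cor}

\begin{proof}
Since $s(X^{(t)})=s(X)\neq0$, we have $X^{(t)}=gX$. For (a), solve
$h^{t-1}=g^{-1}$. For (b), iterating gives $X=g^{\varphi(u)}X$. As $X$ is not a
zero divisor, $g=1$.
\end{proof}

\section{Results}\label{sec:results}

The three subsections below together prove the following theorem. Its list is
that of \cite{Tan} with $(120,36)$ removed.

\begin{thm}\label{thm:18}
There is no $CW(v,n)$ in any of the following cases.
\begin{center}
\begin{tabular}{|r|l|}\hline
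$n$ & $v$\\ \hline
$36$ & $60,\ 138,\ 155,\ 184$\\
$49$ & $128$\\
$64$ & $112,\ 147,\ 184$\\
$81$ & $105,\ 117,\ 184$\\
$100$ & $133,\ 154,\ 158,\ 160,\ 176,\ 190,\ 192$\\ \hline
\end{tabular}
\end{center}
\end{thm}

Suppose that $v=aum$ with $\gcd(u,m)=1$. Map $C_v$ onto $C_u\times C_m$ and
send a generator of $C_u$ to $\zeta_u$. A $CW(v,n)$ then becomes an $a$-bounded
element of $\Z[\zeta_u][C_m]$ of weight $n$, which we call its
\textbf{$(u,m)$-image}. In each non-existence proof we assume that the matrix
exists. The phrase ``take $X$ fixed by $t$'' refers to
Corollary~\ref{cor:fix}(a).

\subsection{Field Descent Method}

Two special cases of Schmidt's field descent \cite{Schmidt} suffice, and both
follow from Theorem~\ref{thm:main}. The second is a variant of
\cite[Thm.~4.3]{Tan}.

\begin{lem}\label{lem:half}
Let $v=2^cf$ with $4\mid f$, and let $t\equiv1+f\pmod{2f}$ be admissible for
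$n$ modulo $v$. If a $CW(v,n)$ exists, then $\varphi(f)n\le f^2$.
\end{lem}

\begin{proof}
By Result~\ref{re:bound}(a), it suffices to find a $1$-bounded
$x\in\Z[\zeta_u]$ of weight $n$ for $u=v,v/2,\dots,f$ in turn. We start with
the $(v,1)$-image.

Suppose we have $x$ for some $u\ge2f$. Repeated squaring of $t$ gives an
admissible integer $\equiv1+u/2\pmod u$, whose automorphism $\sigma$ sends
$\zeta_u$ to $-\zeta_u$. Theorem~\ref{thm:main} with $G$ trivial gives
$x^\sigma=\eta x$ with $\eta=\zeta_u^e$. Applying $\sigma$ again gives
$(-1)^e\eta^2=1$. Thus $\eta^4=1$, so $e$ is even because $8\mid u$, and so
$\eta=\pm1$. Write $x=A+\zeta_uB$ with $1$-bounded $A,B\in\Z[\zeta_{u/2}]$.
Since $A-\zeta_uB=\pm x$, one of $A,B$ is zero and the other has weight $n$.
\end{proof}

This excludes four cases. In each row with $n=100$, the integer $t$ is
$\equiv1$ modulo $v(2)$ and is a power of $5$ modulo $v(5)$; note that
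$21\equiv5^5\pmod{32}$.
\begin{center}
\begin{tabular}{|c|c|c|r|r|}\hline
$(v,n)$ & $f$ & $t$ & $\varphi(f)n$ & $f^2$\\ \hline
$(128,49)$ & $16$ & $7^2$ & $392$ & $256$\\
$(160,100)$ & $20$ & $21$ & $800$ & $400$\\
$(176,100)$ & $44$ & $5^5$ & $2000$ & $1936$\\
$(192,100)$ & $24$ & $5^2$ & $800$ & $576$\\ \hline
\end{tabular}
\end{center}

\begin{lem}\label{lem:pp}
Let $p$ be a prime with $\gcd(m,p(p-1))=1$. If a $CW(p^cm,p^{2e})$ exists, then
$\Z[C_m]$ contains a $2$-bounded element of weight $p^{2e}$.
\end{lem}

\begin{proof}
Let $X$ be the $(p^c,m)$-image. By Corollary~\ref{cor:turyn} we may assume that
$s(X)=p^e$. Every $t\equiv1\pmod m$ prime to $p$ is admissible, and so fixes
$X$ by Corollary~\ref{cor:fix}(b). Hence the coefficients of $X$ are rational.
Now apply Result~\ref{re:bound}(b).
\end{proof}

\begin{cor}
There is no $CW(112,64)$, $CW(117,81)$ or $CW(105,81)$.
\end{cor}

\begin{proof}
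In the first two cases Lemma~\ref{lem:pp} and \eqref{eq:basic} give
$64\le4\cdot7$ and $81\le4\cdot13$. In the third, take the resulting element of
$\Z[C_{35}]$ fixed by $3$. The orbits have sizes $1,4,6,12,12$, so
$$81=c_1^2+4c_2^2+6c_3^2+12c_4^2+12c_5^2,\qquad |c_i|\le2 .$$
Reduction modulo $3$ forces $c_1=0$, and then the right side is even.
\end{proof}

\begin{thm}
There is no $CW(147,64)$.
\end{thm}

\begin{proof}
Take the $(1,49)$-image $X$ fixed by $2$. It is then fixed by $8=1+7$, so it is
constant on each non-trivial coset of $C_7$. If one of these constants were
non-zero, the projection of $X$ to $C_{49}/C_7$ would have three coefficients
of absolute value at least $7$, since $\ord_7(2)=3$. But $3\cdot7^2>64$. So $X$
lies in $\Z[C_7]$, and as it is $3$-bounded, $64\le7\cdot3^2$. This is false.
\end{proof}

\subsection{Generalized Multiplier Method}

The next theorem follows the orbit count of \cite[Thm.~4.10]{Tan} and contains
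that result. There, part (b) requires $w>2k\sqrt{\varphi(u)}$.

\begin{thm}\label{thm:orbit}
Let $G=C_u\times V$, where $V$ is an abelian $p$-group and $p\nmid uk$. Let
$t\equiv1\pmod u$ be prime to $p$ and admissible for $k$ modulo $\exp G$, and
put $w=\ord_p(t)$. Suppose that $\Z[G]$ contains an $a$-bounded element of
weight $k^2$.
\begin{itemize}
\item[\rm(a)] If $k$ is self-conjugate modulo $u$, then $k\equiv c\pmod w$ for
an integer $c$ with $|c|\le2^{\delta(u)}a$.
\item[\rm(b)] If $w>2k$, then $\varphi(u)k^2\le a^2u^2$.
\end{itemize}
\end{thm}

\begin{proof}
We may assume that $w>1$. Take the image $X\in\Z[\zeta_u][V]$ fixed by $t$. All
orbits of $t$ on $V\setminus\{1\}$ have size divisible by $w$, so
$s(X)\equiv X_1\pmod w$. In (a) we may assume that $s(X)=k$ by
Corollary~\ref{cor:turyn}, and we take for $c$ the coordinate of $X_1$ at $1$.
In (b), all conjugates of the algebraic integer $(s(X)-X_1)/w$ have absolute
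value less than $1$ by \eqref{eq:basic}, so $X_1=s(X)$. In both cases
Result~\ref{re:bound} completes the proof.
\end{proof}

\begin{cor}
There is no $CW(138,36)$ or $CW(158,100)$.
\end{cor}

\begin{proof}
Apply part (a) with $(u,p,t,w)=(6,23,25,11)$ and $(2,79,5,39)$. For
admissibility, note that $25\equiv2^{12}\pmod{69}$, that
$25\equiv3^7\pmod{46}$, and that $2$ and $5$ both have order $39$ modulo $79$.
\end{proof}

Now let $X\in\Z[\zeta_u][C_p]$ have weight $k^2$ and be fixed by $t$, where
$t^2\equiv1\pmod u$ and $w=\ord_p(t)=(p-1)/2$ is odd. Then $t^w$ acts trivially
on $C_p$ and as $\sigma_t$ on $\Z[\zeta_u]$. So the coefficients of $X$ are
fixed by $\sigma_t$, and they take constant values $x_0,x_1,x_2$ on the three
orbits of $t$. Thus
\begin{equation}\label{eq:three}
s(X)=x_0+w(x_1+x_2),\qquad k^2=|x_0|^2+w(|x_1|^2+|x_2|^2).
\end{equation}

\begin{thm}
There is no $CW(133,100)$ or $CW(190,100)$.
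\end{thm}

\begin{proof}
Let $X$ be the $(1,19)$-image or the $(5,19)$-image, respectively. All
coordinates of its coefficients lie in $[-7,7]$. By Corollary~\ref{cor:turyn}
we may assume that $s(X)=10$. Since $4\equiv5^8\pmod{19}$, we can take $X$
fixed by $4$. Then $w=9$ and $x_i\in\Q(\sqrt5)$. Now \eqref{eq:three} forces
$x_0=1$, $x_1+x_2=1$ and $x_1^2+x_2^2=11$. Hence $(x_1-x_2)^2=21$, which is not
a square in $\Q(\sqrt5)$.
\end{proof}

\begin{thm}
There is no $CW(184,k^2)$ for $k=6,8,9$.
\end{thm}

\begin{proof}
Let $X$ be the $(8,23)$-image and put $s=s(X)$. The integer $3$ is admissible,
as $3\equiv2^8\pmod{23}$. By Theorem~\ref{thm:main}, $s^{\sigma_3}=\eta s$ for
a root of unity $\eta$, and applying $\sigma_3$ again gives $\eta^4=1$. Say
$\eta=\zeta_8^{2e}$. After we multiply $X$ by $\zeta_8^{-e}$, the sum $s$ is
fixed by $\sigma_3$, and we can take $X$ fixed by $3$. Then $w=11$ and
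$x_i\in\Z[\sqrt{-2}]$, where $\sqrt{-2}=\zeta_8+\zeta_8^3$.

Write $s=b+c\sqrt{-2}$, so that $b^2+2c^2=k^2$. By \eqref{eq:three} and
Result~\ref{re:bound}(b), both $b$ and $c$ are congruent modulo $11$ to
integers in $[-2,2]$. As $|c|\le6$, we get $|c|\le2$. Neither $k^2-2$ nor
$k^2-8$ is a square, so $c=0$ and $b=\pm k$. The congruence for $b$ leaves only
$k=9$, and we may assume that $s=9$. Then $x_0=-2$, $x_1+x_2=1$ and
$|x_1|^2+|x_2|^2=7$. Hence $|x_1-x_2|^2=13$, which is not a norm from
$\Z[\sqrt{-2}]$.
\end{proof}

The next proof, like Tan's, passes to $C_{77}$, but it does not need to
classify the solutions there.

\begin{thm}
There is no $CW(154,100)$.
\end{thm}

\begin{proof}
First let $E\in\Z[C_7\times C_{11}]$ be $2$-bounded, of weight $100$ and fixed
by $4$, with $s(E)=10$. The orbits of $4$ have sizes $1,3,3$ on $C_7$ and
$1,5,5$ on $C_{11}$, and their products are the orbits on $C_{77}$. Let
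$e_{ij}$, $0\le i,j\le2$, be the corresponding coefficients, and put
$r_i=e_{i1}+e_{i2}$ and $T=\sum_{i,j\ge1}e_{ij}^2$.

The projection of $E$ to $C_7$ has coefficients $e_{i0}+5r_i$ and is divisible
by $5$, by Corollary~\ref{cor:turyn}. So $e_{i0}=0$, and
$$r_0+3(r_1+r_2)=2,\qquad r_0^2+3(r_1^2+r_2^2)=4,\qquad
e_{01}^2+e_{02}^2+3T=20 .$$
Thus $r_0\in\{2,-1\}$, and the last equation modulo $3$ gives
$e_{01}e_{02}\ne0$. If $r_0=2$, then $e_{01}=e_{02}=1$ and $r_1=r_2=0$, so
$6=T=2(e_{11}^2+e_{21}^2)$, which is impossible. Hence
$\{e_{01},e_{02}\}=\{1,-2\}$ and $T=5$. It follows that the set $S$ where $E$
is odd has $5+15=20$ elements, and that $E$ equals $-2$ on the five
non-identity elements of $C_{11}\setminus S$. The product of the elements of
$S$ equals its own fourth power, so it is $1$.

Now write a $CW(154,100)$ as $A+zB$, with $z$ of order $2$ and
$A,B\in\Z[C_{77}]$. Both $A+B$ and $A-B$ are $2$-bounded of weight $100$. Since
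$4\equiv5^8\pmod{77}$, Corollary~\ref{cor:fix}(a) gives $A+B=\pm gE$ and
$A-B=\pm g'E'$ with $E,E'$ as above. Reduction modulo $2$ gives $gS=g'S'$.
Multiplying the elements of each side gives $g^{20}=g'^{20}$, so $g=g'$ and
$S=S'$. Then $A+B$ and $A-B$ both have a coefficient $\pm2$ at the same
element, which is impossible for $1$-bounded $A$ and $B$.
\end{proof}

\subsection{The Weil number cases}

In \cite{Tan} the orders $155$, $60$ and $120$ with weight $36$ are treated by
computer enumeration of Weil numbers. The proof for order $60$ in \cite{DK}
also uses a computer.

\begin{thm}
There is no $CW(155,36)$.
\end{thm}

\begin{proof}
Since $3^{15}\equiv-1\pmod{31}$, the $5$-bounded $(1,31)$-image equals $3Y$ by
Corollary~\ref{cor:turyn}. Here $Y$ is $1$-bounded of weight $4$, so it has
exactly four non-zero coefficients. Take $Y$ fixed by $2$. This is impossible,
as all orbits of $2$ on $C_{31}\setminus\{1\}$ have size $5$.
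\end{proof}

For the other two orders, let $j,h,g\in C_{60}$ have orders $4,3,5$, and put
$$z=j^2,\qquad \alpha=g+g^4,\qquad \beta=g^2+g^3,\qquad
\omega=\zeta_3,\qquad i=\zeta_4 .$$
As in \cite{Gordon,Tan26}, we study a triple of integers $(a_0,a_1,a_2)$
through its \textbf{sum} and its \textbf{value} $a_0+a_1\omega+a_2\omega^2$.

\begin{thm}\label{thm:60}
There is no $CW(60,36)$.
\end{thm}

\begin{proof}
Let $D$ be one. For each of the ten elements $y=j^eg^l$ with $e\in\{0,1\}$,
form the triples $T_y^\pm=(D_{yh^r}\pm D_{yzh^r})_{r=0,1,2}$. Their entries lie
in $[-2,2]$, they are congruent modulo $2$, and $T_y^-$ is $0$ wherever $T_y^+$
is $\pm2$. Sending $h$ to $1$ or $\omega$ gives four images of $D$, all of
weight $36$:
\begin{align*}
z\mapsto1:&\qquad P^+\in\Z[C_{10}], && Q^+\in\Z[\omega][C_{10}],\\
j\mapsto i:&\qquad P^-\in\Z[i][C_5], && Q^-\in\Z[\zeta_{12}][C_5].
\end{align*}
The coefficients of $P^+$ and $Q^+$ are the sums and values of the $T_y^+$. The
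sums and values of the $T_y^-$ are the components of $P^-$ and $Q^-$ in the
basis $\{i^eg^l\}$, over $\Z$ and $\Z[\omega]$ respectively.

By Corollary~\ref{cor:turyn}, $3$ divides $P^+$ and $Q^+$, and $2$ divides
$P^-$ and hence also $P^+$. So $6\mid P^+$. Therefore one $T_y^+$ is
$\pm(2,2,2)$ and the others have sum $0$. Since $3\mid Q^+$, the entries of
each $T_y^+$ are congruent modulo $3$. So the others are $(0,0,0)$ or
$\pm(1,1,-2)$, up to order. The latter type occurs four times, because the
projection of $D$ to $C_{30}$ has weight $36=12+4\cdot6$. Passing to the
$T_y^-$, we obtain the following.
\begin{quote}
$(*)$ Some component of $Q^-$ is zero. Exactly four components are odd, that
is, not divisible by $2$, and these have norm $1$ or $3$.
\end{quote}
Translation permutes the components up to units, so it preserves $(*)$.

Since $6$ is self-conjugate modulo $12$, we may assume that $s(Q^-)=6$. The
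integer $23$ is admissible, being $2^3$ modulo $15$ and $3$ modulo $20$, so we
take $Q^-$ fixed by $23$. As $23\equiv-1\pmod{12}$, this means that
$$Q^-=2d+x\alpha+\bar x\beta,\qquad d=3-(x+\bar x)\in\Z[\sqrt3],\qquad
d^2+|x|^2=9 .$$
Write $x=b+ci$ with $b,c\in\Z[\omega]$. By $(*)$, exactly one of $b,c$ is odd.
The zero component makes $d^2$ or $|x|^2$ rational, and so both are rational.
Since $|x|^2-|b|^2-|c|^2\in\Z\sqrt3$, we see that $|x|^2=|b|^2+|c|^2$ is odd.
Thus $d^2\in\{0,2,4,6,8\}$, and so $d\in\{0,\pm2\}$.

If $d=\pm2$, then $(x-\bar x)^2=(3-d)^2-20$ is $-19$ or $5$, and neither is a
square in $\Q(\zeta_{12})$. If $d=0$, then $x+\bar x=3$ and $|x|^2=9$. So
$x=-3\omega^{\pm1}$ is an odd component of norm $9$, contrary to $(*)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:18}. The zero component in $(*)$
arose because $D$ is constant and non-zero on a coset of $C_6$. In a larger
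group that coset can be placed outside $C_{60}$, and the obstruction
disappears.

\begin{thm}\label{thm:exist}
A $CW(60m,36)$ exists for every $m\ge2$.
\end{thm}

\begin{proof}
Choose $y\in C_{60m}\setminus C_{60}$, put $H=1+h+h^2$, and let
\begin{align*}
A&=h-h^2+h\alpha+(h^2-h-1)\beta,\\
B&=h^2-h+(h-h^2-1)\alpha+h^2\beta,\\
C&=1-h^2\alpha-h\beta,\\
D&=A+zB+(1-z)jC+(1+z)Hy .
\end{align*}
The elements $A,B,C,H$ of $\Z[C_{15}]$ are $1$-bounded, and the six pieces of
$D$ lie in different cosets of $C_{15}$. So $D$ is $1$-bounded. Since
characters separate the elements of the group ring, it remains to show that
$|\chi(D)|=6$ for every character $\chi$.

Put $W=h\alpha+h^2\beta$ and $M=\alpha-\beta+j(1-\alpha-\beta)$. From
$\alpha^2=2+\beta$, $\beta^2=2+\alpha$ and $\alpha\beta=\alpha+\beta$ we get
$$A+B=(3-H)W,\qquad
A-B+2jC\equiv\begin{cases}2M&\pmod{h-1},\\ WM&\pmod H.\end{cases}$$
Hence $\chi(D)$ is given by the following table.
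\begin{center}
\begin{tabular}{|c|c|c|}\hline
 & $\chi(h)=1$ & $\chi(h)\ne1$\\ \hline
$\chi(z)=1$ & $6\chi(y)$ & $3\chi(W)$\\
$\chi(z)=-1$ & $2\chi(M)$ & $\chi(W)\chi(M)$\\ \hline
\end{tabular}
\end{center}
If $\chi(h)\ne1$, then $|\chi(W)|^2=\chi(\alpha^2-\alpha\beta+\beta^2)=4$. If
$\chi(z)=-1$, then $\chi(M)$ is $\pm3i$ or $\pm\sqrt5\pm2i$, so $|\chi(M)|=3$.
\end{proof}

With $h=\omega$, the element $W$ is the familiar generalized weighing matrix of
order $5$ and weight $4$ over the cube roots of unity. The closest earlier
family known to us is the $CW(48m,36)$ of Schmidt and Smith \cite{SS}. Gordon
\cite{Gordon} mentions very recent constructions by other authors that we have
not seen, so we claim no priority for Theorem~\ref{thm:exist}.

\appendix
\section{Changes to Strassler's table}

Theorem~\ref{thm:exist} changes two entries of the table in \cite{Tan}. A
$CW(120,36)$ exists, although it is marked there as non-existent. A
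$CW(180,36)$, which is open in \cite{Tan} and \cite{AGZ}, also exists.

For an independent check, write $C_{120}$ additively and take
$(j,h,g,y)=(30,40,24,1)$. The first row of the $CW(120,36)$, indexed from $0$,
then has its non-zero entries at the following positions:
\begin{align*}
+1:\quad&1,4,8,16,20,21,26,30,32,40,41,58,61,64,68,74,76,81,82,92,101;\\
-1:\quad&14,22,36,44,48,72,80,84,86,88,90,100,112,116,118.
\end{align*}

\end{document}
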